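\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb C}
\def\bB{\mathbb B}
\def\bCP{\mathbb C\mathbb P}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\title[A quadratic rigidity range]{A quadratic rigidity range for proper holomorphic mappings into $\ell$-concave quadric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebenfelt determined the degree of proper holomorphic mappings from a class of $\ell$-concave domains in projective space into a quadric domain of signature $\ell'$. His hypothesis is $(\ell'-\ell)+\mu<\ell$, where $\mu$ bounds the CR complexity of the source boundary. We show that $(\ell'-\ell)+\min\{\mu,\lfloor \ell^2/4\rfloor\}<\ell(\ell+1)/2$ suffices, and we give a normal form for the mappings. The new bound is optimal when $\mu=0$. In particular, Ng's linearity theorem for mappings between quadric domains extends from $\ell'<2\ell$ to the sharp range $\ell'<\ell(\ell+3)/2$.
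\end{abstract}

\maketitle

\section{Introduction}

Baouendi and Huang \cite{BH05} discovered that holomorphic mappings between hyperquadrics of the same positive Levi signature are rigid in every codimension. When the source has signature $\ell$ and the target has signature $\ell'<2\ell$, a partial rigidity for local mappings was proved by Baouendi, Ebenfelt and Huang \cite{BEH11}; see \cite{EHZ05}, \cite{ES15} for more general sources. In the same range, Ng \cite{Ng13} showed that globally defined proper holomorphic mappings between the corresponding quadric domains are linear, and Ebenfelt \cite{E13} extended this to a degree formula for a larger class of source domains. Later, Gao and Ng \cite{GNa} reproved and generalized the local results by means of orthogonality, and obtained rigidity and gap theorems under hypotheses on the target dimension (\cite{GNa}, \cite{GNb}). To our knowledge, $\ell'<2\ell$ has remained the largest range in which linearity is known with the target dimension unrestricted. For local or merely rational mappings that range cannot be enlarged, because of the generalized Whitney map (see \cite{Seo15}). This map, however, has points of indeterminacy inside the domain. We shall prove that for mappings holomorphic on the whole domain, the true range is quadratic in $\ell$.

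Let us describe the setting of \cite{E13}. We choose signs so that defining functions are \emph{positive} inside. For $Z,W\in\bC^{n+2}$ put
$$
\langle Z,W\rangle_\ell:=\sum_{i=0}^{\ell}Z_i\bar W_i-\sum_{i=\ell+1}^{n+1}Z_i\bar W_i,
$$
and let $\bB^{n+1}_\ell\subset\bCP^{n+1}$ be the quadric domain $\{\langle Z,Z\rangle_\ell>0\}$. Fix integers $1\le\ell\le n/2$, $m\ge1$ and $N_0\ge n$, and write $Z''=(Z_{\ell+1},\ldots,Z_{n+1})$. Let $P=(P_{\ell+1},\ldots,P_{N_0+1})$ be a vector of homogeneous polynomials of degree $m$ in $(Z_0,Z'')$ with the following property:
\medskip

\noindent{\bf (P)} The map $Q(y):=P(1,y)$, $y\in\bC^{n+1-\ell}$, vanishes at $0$, and its differential is injective at some point.
\medskip

\noindent With $A(Z):=(Z_0^m,\ldots,Z_\ell^m)$ and $\|\cdot\|$ the Euclidean norm, set
\begin{equation}\label{e:Omega}
r:=\|A\|^2-\|P\|^2,\qquad \Omega:=\{r>0\}\subset\bCP^{n+1}.
\end{equation}
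The set $\Omega$ contains the $\ell$-plane $X:=\{Z''=0\}$. It is connected, since dilating $(Z_1,\ldots,Z_\ell)$ joins a generic point of $\Omega$ to $X$. The choice $N_0=n$, $P_k=Z_0^{m-p_k}Z_k^{p_k}$, with $1\le p_k\le m$, gives the pseudohyperboloids of \cite{E13}, and for $m=1$ it gives $\bB^{n+1}_\ell$. One can always make the $P_k$ linearly independent without changing $r$ or increasing $N_0$.

Ebenfelt's theorem says that every proper holomorphic mapping $H\colon\Omega\to\bB^{N+1}_{\ell'}$, $\ell\le\ell'\le N/2$, is rational, and has degree $m$ provided that
\begin{equation}\label{e:old}
(\ell'-\ell)+(N_0-n)<\ell .
\end{equation}
We improve both sides of this inequality.

\begin{theorem}\label{thm:main}
Let $1\le\ell\le n/2$, let $\Omega$ be given by \eqref{e:Omega} with $P$ satisfying {\bf (P)}, and let $H\colon\Omega\to\bB^{N+1}_{\ell'}$, $\ell\le\ell'\le N$, be a proper holomorphic mapping. If
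\begin{equation}\label{e:new}
(\ell'-\ell)+\min\left\{N_0-n,\left\lfloor\frac{\ell^2}{4}\right\rfloor\right\}<\frac{\ell(\ell+1)}{2},
\end{equation}
then $H$ is rational of degree $m$. Moreover, if the $P_k$ are linearly independent, then after composition with a linear automorphism of $\bB^{N+1}_{\ell'}$,
\begin{equation}\label{e:normal}
H=[A:\psi:0:P:\psi:0].
\end{equation}
Here $\psi$ is a possibly empty vector of homogeneous polynomials of degree $m$, and $(A,\psi,0)$ fills the first $\ell'+1$ places.
\end{theorem}

\begin{corollary}\label{cor:balls}
If $1\le\ell\le n/2$ and $\ell\le\ell'<\ell(\ell+3)/2$, then every proper holomorphic mapping $\bB^{n+1}_\ell\to\bB^{N+1}_{\ell'}$ is linear.
\end{corollary}

\begin{example}\label{ex:sharp}
The standard Veronese construction shows that the right side of \eqref{e:new} cannot be increased. Suppose that $P(0,Z'')\ne0$ for $Z''\ne0$, as happens for $N_0=n$ and $P_k=Z_k^m$. Let $\nu(u)$ be the vector with components $u_i^2$ and $\sqrt2\,u_iu_j$, $i<j$, so that $\|\nu(u)\|^2=\|u\|^4$. Then $H=[\nu(A):\nu(P)]$ is holomorphic on $\bCP^{n+1}$ and has degree $2m$. With $\ell'+1=\binom{\ell+2}{2}$, the preimage of $\bB^{N+1}_{\ell'}$ is exactly $\Omega$, so $H|_\Omega$ is proper. Here $\ell'-\ell=\ell(\ell+1)/2$ and $\ell'\le N/2$. Thus Corollary \ref{cor:balls} is sharp, and so is Theorem \ref{thm:main} for $N_0=n$, for all $n$, $\ell$ and $m$.
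\end{example}

\begin{remark}
Since $\lfloor\ell^2/4\rfloor+\lfloor(\ell+1)^2/4\rfloor=\ell(\ell+1)/2$, condition \eqref{e:new} means that at least one of the following holds:
\begin{align}
(\ell'-\ell)+(N_0-n)&<\ell(\ell+1)/2,\label{e:a}\\
\ell'-\ell&<\lfloor(\ell+1)^2/4\rfloor.\label{e:b}
\end{align}
The second condition does not involve $N_0$, and it holds whenever $\ell'<2\ell$, whereas \eqref{e:old} never holds once $N_0-n\ge\ell$. For instance, if $\ell=10$, then \eqref{e:old} reads $\ell'\le19-(N_0-n)$. Theorem \ref{thm:main} allows $\ell'\le39$ for every $N_0$, and the optimal $\ell'\le64$ for $N_0=n$. When $N_0>n$ and $\ell\ge2$, we do not know whether the minimum in \eqref{e:new} can be omitted.
\end{remark}

The argument that handles \eqref{e:b} also gives a counterpart of the general degree result of \cite[Section 1]{E13} in which no smoothness, Levi form or CR complexity assumption is made on the boundary. We always identify a rational mapping with a vector of homogeneous polynomials without common factor.

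\begin{theorem}\label{thm:general}
Let $D\subset\bCP^{n+1}$ be a domain that is not dense and contains a projective variety of dimension $\ell\ge1$. For $j=1,2$, let $H_j\colon D\to\bB^{N_j+1}_{\ell_j}$ be proper holomorphic mappings with $\ell_j-\ell<\lfloor\ell^2/4\rfloor$. Then $H_1$ and $H_2$ are rational of the same degree, and $\langle H_1,H_1\rangle_{\ell_1}=c\langle H_2,H_2\rangle_{\ell_2}$ for a constant $c>0$.
\end{theorem}

To prove Theorem \ref{thm:main}, we write $\langle H,H\rangle_{\ell'}=rq$ and show that the polynomial $q$ is constant. Under \eqref{e:b} this is done by counting positive directions along compact subvarieties of $\Omega$. Under \eqref{e:a} the key is the following local statement. In it, the Levi form of $r$ means the complex Hessian of $r$ restricted to $T^{1,0}M$.

\begin{proposition}\label{prop:main}
Let $1\le\ell\le n/2$ and $N_0\ge n$. Let $r$ and $q$ be real-valued real-analytic functions on an open subset of $\bC^{n+1}$ such that:
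\smallskip

\noindent{\rm (i)} $M:=\{r=0\}$ is nonempty, $dr\ne0$ on $M$, and the Levi form of $r$ has $\ell$ positive and $n-\ell$ negative eigenvalues.
\smallskip

\noindent{\rm (ii)} $q>0$ on $\{r>0\}$.
\smallskip

\noindent{\rm (iii)} $r=\|A\|^2-\|P\|^2$ and $rq=\|F\|^2-\|G\|^2$ for some holomorphic vectors $A,P,F,G$, where $P$ has $N_0+1-\ell$ components and $F$ has $\ell'+1$ components.
\smallskip

\noindent If \eqref{e:a} holds, then there are a (local) complex submanifold $\Lambda$ of codimension at most $\ell-1$ and a nowhere vanishing holomorphic function $g$ on $\Lambda$ such that $q|_\Lambda=|g|^2$.
\end{proposition}

\begin{remark}
Proposition \ref{prop:main} is modeled on Huang's semi-rigidity theorem for mappings between balls \cite{Hu03}, with signature in the role of target dimension. The rank $k$ in its proof is the analogue of Huang's geometric rank. For hyperquadrics this invariant appears in \cite{HLTX20}, and its description by the Hessian of $\log q$ is due to Lamel--Son and Reiter--Son (\cite{LS21}, \cite{RS}). For quadric sources, $q$ is the multiplier studied in \cite{GN18}. Our last step, in which a subvariety of small codimension is forced to meet $X$, follows the way indeterminacy sets are used in \cite{E13}.
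\end{remark}

Section \ref{s:lemmas} contains the auxiliary results, and Section \ref{s:proofs} contains the proofs of the statements above.

\section{Four Lemmas}\label{s:lemmas}

Let $f$ be a real-valued real-analytic germ at a point $p$ of a complex manifold, with polarization $f(z,\bar w)$. Let $\cD_p$ be the space of functionals $u\mapsto\sum c_\alpha\partial^\alpha u(p)$ (finite sums) on holomorphic germs. Applying one functional in $z$ and the conjugate of another in $\bar w$, we obtain from $f$ a Hermitian form on $\cD_p$. In local coordinates, its matrix is the matrix of Taylor coefficients of $f$. We denote by $\sigma_+(f)$ the supremum of the dimensions of positive definite subspaces, and put $\sigma_-(f):=\sigma_+(-f)$. The following facts will be used repeatedly.

\begin{enumerate}
\item[(S1)] $\sigma_+(\|F\|^2-\|G\|^2)$ is at most the number of components of $F$. Equality holds if the components of $(F,G)$ are linearly independent.
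\item[(S2)] $\sigma_+(f_1+f_2)\le\sigma_+(f_1)+\sigma_+(f_2)$.
\item[(S3)] $\sigma_+(|g|^2f)=\sigma_+(f)$ if $g$ is holomorphic and $g(p)\ne0$.
\item[(S4)] If the coordinates are given positive weights and $f_0$ is the part of $f$ of lowest weight, then $\sigma_+(f_0)\le\sigma_+(f)$.
\item[(S5)] If $df(p)\ne0$ and $f(\cdot,\bar p)$ vanishes on a complex submanifold $V\ni p$, then $\sigma_\pm(f|_V)\le\sigma_\pm(f)-1$.
\end{enumerate}

The first three are linear algebra. For (S4), note that $f_0$ is a limit of positive multiples of dilates of $f$, and that definiteness on a finite-dimensional subspace is an open condition. For (S5), let $E\subset\cD_p$ be a finite-dimensional definite subspace consisting of functionals on $V$. Evaluation at $p$ is isotropic and lies in $E^\perp$. Since $df(p)\neq0$, it is not orthogonal to all of $\cD_p=E\oplus E^\perp$. Hence $E^\perp$ contains vectors of both signs.

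\begin{lemma}\label{lem:power}
Let $a,b\ge1$.
\smallskip

\noindent{\rm (i)} Let $u_1,\ldots,u_a,v_1,\ldots,v_b$ be linearly independent affine functions, $L=\|u\|^2-\|v\|^2$, and $s\ge2$. Then
$$
\sigma_+(L^s)\ge\binom{a+1}2+\binom{b+1}2,\qquad \sigma_-(L^s)\ge ab.
$$

\noindent{\rm (ii)} Let $r$ be a real-analytic defining function of a hypersurface $M$, with nondegenerate Levi form having $a-1$ positive and $b-1$ negative eigenvalues. Let $q$ be real-analytic, positive on $\{r>0\}$ and zero on $M$. If $rq=\|F\|^2-\|G\|^2$ with $F,G$ holomorphic, then $F$ has at least $\binom{a+1}2+\binom{b+1}2$ components.
\end{lemma}

\begin{proof}
(i) The monomials of degree $s$ in $(u,v)$ are linearly independent, as one sees by homogenizing. The function $L^s$ is a combination of their squared moduli, with positive coefficient when the degree in $v$ is even and negative coefficient when it is odd. Now count the monomials $u_1^{s-2}u_iu_j$, $u_1^{s-2}v_iv_j$ and $u_1^{s-2}u_iv_j$, and use (S1).

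(ii) Locally $rq=r^sh$, where $s\ge2$ and $h$ does not vanish identically on $M$. Choose $p\in M$ with $h(p)\ne0$; then $h(p)>0$. Take coordinates $(z,w)$ centered at $p$ with $w=r(\cdot,\bar p)$, and give $z$ weight $1$ and $w$ weight $2$. The lowest part of $r$ is the sum of the Levi form in $z$ and
$$
w+\bar w=\tfrac12|1+w|^2-\tfrac12|1-w|^2.
$$
It is therefore a function $L$ as in (i). The lowest part of $rq$ is $h(p)L^s$, and the claim follows from (i), (S4) and (S1).
\end{proof}

The next lemma is of the type of Huang's lemma \cite{Hu99}, but it counts only positive squares. The Zariski density of isotropic subspaces, on which it relies, is also exploited in \cite{Ng13}, \cite{GLV14} and \cite{GNa}.

\begin{lemma}\label{lem:gauss}
Let $L$ and $\theta$ be Hermitian forms on $\bC^n$. Suppose that $L$ has $\ell$ positive and $n-\ell$ negative eigenvalues, with $\ell\le n/2$, and that $\theta$ has rank $k$. Put $t:=\max\{\ell-k,0\}$. Then the polynomial $L\theta=L(z,\bar z)\theta(z,\bar z)$ satisfies
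$$
\sigma_+(L\theta)\ge\binom{\ell+1}2-\binom{t+1}2.
$$
\end{lemma}

\begin{proof}
Write $\theta(u,\bar v)=L(Tu,\bar v)$, where $T$ is an endomorphism of rank $k$. Identify a symmetric matrix $B\in\Sym^2\bC^n$ with the functional $\frac12\sum B_{ij}\partial_i\partial_j$ at $0$. On these functionals $L\theta$ defines the form
$$
\Gamma(B,B')=(L\otimes\theta)(B,\bar B')=\tfrac12(L\otimes L)(TB+BT^{\top},\bar B').
$$
As $L\otimes L$ is nondegenerate on $\Sym^2\bC^n$, the kernel of $\Gamma$ is
$$
K=\{B\colon TB+BT^{\top}=0\}.
$$
If $E\subset\bC^n$ is an $L$-isotropic subspace of dimension $\ell$, then $\Sym^2E$ is $\Gamma$-isotropic. Passing to the nondegenerate quotient by $K$, we get
\begin{equation}\label{e:iso}
\sigma_+(L\theta)\ge\binom{\ell+1}2-\dim(K\cap\Sym^2E).
\end{equation}

In coordinates in which $L$ is standard, the first $\ell$ columns of any unitary $(n-\ell)\times(n-\ell)$ matrix define a map $\bC^\ell\to\bC^{n-\ell}$ with isotropic graph. The unitary group is Zariski dense in the space of square matrices, so the isotropic subspaces $E$ are Zariski dense in the Grassmannian. We may therefore choose $E$ to meet $\im T$ and each eigenspace of $T$ in the smallest possible dimension.

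Let $0\ne B\in K\cap\Sym^2E$ and $W:=\im B\subset E$. The relation $TB=-BT^{\top}$ shows that $TW\subset W$. As an element of $\Sym^2W$, the tensor $B$ is invertible, and the restriction $T_W$ of $T$ satisfies $T_W=-BT_W^{\top}B^{-1}$. Thus $T_W$ has trace zero. An eigenspace of $T$ that meets $E$ nontrivially has dimension greater than $n-\ell\ge n/2$, so there is at most one such eigenspace. Hence $T_W$ has a single eigenvalue, which must be $0$. It follows that $E\cap\ker T\ne0$, so $k<\ell$. Then $k+\ell<n$, whence $E\cap\im T=0$ and $T_W=0$. We have shown that
$$
K\cap\Sym^2E\subset\Sym^2(E\cap\ker T).
$$
Since $\dim(E\cap\ker T)=t$, the lemma follows from \eqref{e:iso}.
\end{proof}

By a \emph{Hermitian polynomial of degree $d$} we mean a real-valued polynomial on $\bC^{n+2}$ that is homogeneous of degree $d$ in each of $Z$ and $\bar Z$. A product of Hermitian polynomials can have very few positive squares (see \cite{DL11}). This is no longer so if the factors are positive on a projective variety of large dimension.

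\begin{lemma}\label{lem:compact}
Let $r$ and $q$ be Hermitian polynomials of positive degrees, both positive on an irreducible projective variety $Y\subset\bCP^{n+1}$ of dimension $k\ge0$. Suppose that $rq=\langle H,H\rangle_{\ell'}$ for a vector $H$ of homogeneous polynomials of degree $d$. Then the span of the vectors $H(Z)$, $[Z]\in Y$, contains a positive definite subspace of dimension $\lfloor(k+2)^2/4\rfloor$.
\end{lemma}

\begin{proof}
Put $R:=rq$. Choose a homogeneous polynomial $f$ that vanishes on the singular locus of $Y$ but not on all of $Y$, and $\epsilon>0$ with $\epsilon\deg f<d$. The function
$$
\log R-\epsilon\log|f|^2-(d-\epsilon\deg f)\log\|Z\|^2
$$
is well defined on $Y\setminus\{f=0\}$ and tends to $+\infty$ at $\{f=0\}$. It therefore attains its minimum at a smooth point $p$. In an affine chart around $p$, it follows that the complex Hessian of $\log R$ is positive definite on $T_pY$. The value of this Hessian on a vector $v$ is $\langle v^\perp,v^\perp\rangle_{\ell'}/R(p,\bar p)$, where $v^\perp$ is the component of $dH_p(v)$ orthogonal to $H(p)$. Hence
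$$
E:=\bC H(p)+dH_p(T_pY)
$$
is positive definite of dimension $k+1$. It lies in the span of $H(Y)$. This proves the lemma for $k\le1$.

If $k\ge2$, the set $Y\cap\{r(\cdot,\bar p)=q(\cdot,\bar p)=0\}$ contains an irreducible variety $Y'$ of dimension $k-2$, because both equations have positive degree. For $[Z]\in Y'$, the function
$$
W\mapsto\langle H(Z),H(W)\rangle_{\ell'}=r(Z,\bar W)q(Z,\bar W)
$$
vanishes at $p$ together with its first derivatives. Thus $H(Y')$ is orthogonal to $E$. By induction, its span contains a positive definite subspace of dimension $\lfloor k^2/4\rfloor$. Adding $E$ gives dimension $k+1+\lfloor k^2/4\rfloor=\lfloor(k+2)^2/4\rfloor$.
\end{proof}

We now turn to proper mappings. A meromorphic function on a connected neighborhood of an irreducible positive-dimensional subvariety of projective space is rational \cite{HM68}. Hence, if a domain $D\subset\bCP^{n+1}$ contains such a variety, every proper holomorphic mapping $H\colon D\to\bB^{N+1}_{\ell'}$ is rational; for $D=\Omega$ see also \cite[Lemma 2.1]{E13}. The components of $H$ have no common factor and the mapping is holomorphic on $D$, so they have no common zero in $D$. At a point of $\partial D$, either they all vanish, or the mapping is continuous there and, by properness, takes a value in $\partial\bB^{N+1}_{\ell'}$. Consequently,
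\begin{equation}\label{e:sign}
\langle H,H\rangle_{\ell'}>0\ \text{ on }D,\qquad \langle H,H\rangle_{\ell'}=0\ \text{ on }\partial D.
\end{equation}

In the chart $Z_0=1$ we write $Z=(1,x,y)$, with $x\in\bC^\ell$ and $y\in\bC^{n+1-\ell}$. The function $r$ of \eqref{e:Omega} becomes
$$
r=\sum_{i=1}^\ell|x_i|^{2m}+\rho(y),\qquad\rho:=1-\|Q\|^2.
$$
Part (ii) of the last lemma corresponds to \cite[Lemma 2.2]{E13}; we include a short proof.

\begin{lemma}\label{lem:domain}
Let $\Omega$ and $r$ be given by \eqref{e:Omega}, with $P$ satisfying {\bf (P)}.
\smallskip

\noindent{\rm (i)} There is a point $y_0$ at which $\rho=0$, $d\rho\ne0$ and $dQ$ is injective.
\smallskip

\noindent{\rm (ii)} On some open subset of the chart $Z_0=1$, the function $r$ satisfies condition {\rm (i)} of Proposition $\ref{prop:main}$.
\smallskip

\noindent{\rm (iii)} If $H\colon\Omega\to\bB^{N+1}_{\ell'}$ is a proper holomorphic mapping of degree $d$, then $d\ge m$ and $\langle H,H\rangle_{\ell'}=rq$, where $q$ is a Hermitian polynomial of degree $d-m$ that is positive on $\Omega$.
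\end{lemma}

\begin{proof}
(i) The polynomial map $Q$ is nonconstant and $Q(0)=0$. Let $y_1$ be a point of $\{\|Q\|=1\}$ nearest to the origin. The Schwarz lemma gives $\|Q(\tau y_1)\|\le|\tau|$ for $|\tau|\le1$, so $d\rho(y_1)\ne0$. Near $y_1$, the set $\{\rho=0\}$ is thus a real hypersurface. It cannot lie in the proper complex subvariety where $dQ$ fails to be injective.

(ii) Consider $\|w\|^2+\rho(y)$, with $w\in\bC^\ell$. At $(0,y_0)$ its differential is nonzero, and its Levi form is $\|dw\|^2-\|dQ\|^2$ on $\bC^\ell\oplus\ker\partial\rho(y_0)$. This form has $\ell$ positive and $n-\ell$ negative eigenvalues. The same holds at nearby zeros, and some of these have $w_1\cdots w_\ell\ne0$. There the substitution $w_i=x_i^m$ is locally biholomorphic and turns the function into $r$.

(iii) Regard $\xi=\bar Z$ as independent of $Z$. Then $r=\xi_1^mZ_1^m+c$, where the polynomial $c$ involves neither $Z_1$ nor $\xi_1$. At $Z=(1,0,y_0)$, $\xi=(1,0,\bar y_0)$, we have $c=0$ and $dc\ne0$, so $c$ has a simple irreducible factor. Since $c$ and $\xi_1^m$ are coprime, Eisenstein's criterion in the variable $Z_1$ shows that $r(Z,\xi)$ is irreducible. By (ii) and \eqref{e:sign}, the polarization of $\langle H,H\rangle_{\ell'}$ vanishes on an open piece of the hypersurface $r(Z,\xi)=0$. It is therefore divisible by $r$. The quotient is real and bihomogeneous, and it is positive on $\Omega$ by \eqref{e:sign}.
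\end{proof}

\section{Proofs of Proposition \ref{prop:main} and Theorems \ref{thm:main} and \ref{thm:general}}\label{s:proofs}

\begin{proof}[Proof of Proposition $\ref{prop:main}$]
Inequality \eqref{e:a} gives $\ell'+1<\binom{\ell+2}2$. By Lemma \ref{lem:power}(ii) with $a=\ell+1$, the function $q$ does not vanish identically on $M$. After passing to a small neighborhood of a suitable point of $M$, we may assume that $q>0$ everywhere and that the Hermitian forms
$$
\theta_p:=(\partial\bar\partial\log q)|_{T^{1,0}_pM},\qquad p\in M,
$$
have constant rank $k$.
\smallskip

\noindent\emph{Step 1. An estimate on Segre varieties.} Fix $p\in M$ and let $\cS_p:=\{r(\cdot,\bar p)=0\}$. This is a germ of a complex hypersurface at $p$, with tangent space $T^{1,0}_pM$. Call a real-analytic germ on $\cS_p$ \emph{of type $(2,2)$} if each monomial in its Taylor series at $p$ has degree at least $2$ in the holomorphic variables and at least $2$ in the antiholomorphic ones.

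In coordinates $\zeta$ on $\cS_p$ centered at $p$, the restriction of $r$ has no pure terms, so it equals $\sum_j a_j(\zeta)\bar\zeta_j+O(\bar\zeta^2)$. Its quadratic part is the Levi form $L$, which is nondegenerate. Define new coordinates $z=\zeta+O(\zeta^2)$ by requiring $L(z,\bar v)=\sum_j a_j(\zeta)\bar v_j$ for all $v$. Then $r-L(z,\bar z)$ is $O(\bar z^2)$ and real, so
$$
r|_{\cS_p}=L(z,\bar z)+r_2,\qquad r_2\text{ of type }(2,2).
$$
The two summands occupy separate diagonal blocks of the coefficient matrix. By (S1) and (S5), $(n-\ell)+\sigma_-(r_2)\le N_0-\ell$, that is,
\begin{equation}\label{e:r2}
\sigma_-(r_2)\le N_0-n.
\end{equation}

Next, define $q_p$ near $p$ in $\bC^{n+1}$, and $\Phi_p$ on $\cS_p$, by
\begin{equation}\label{e:qp}
1+q_p(z,\bar w)=\frac{q(z,\bar w)\,q(p,\bar p)}{q(z,\bar p)\,q(p,\bar w)},\qquad \Phi_p:=(rq_p)|_{\cS_p}.
\end{equation}
The function $q_p$ has no pure terms, and its quadratic part on $\cS_p$ is $\theta_p$. Hence $\Phi_p$ is of type $(2,2)$, and its part of degree four is $L\theta_p$. The function $r(1+q_p)$ is $rq$ times the squared modulus of a holomorphic unit, and it restricts to $L+r_2+\Phi_p$ on $\cS_p$. By (S1), (S3) and (S5), $\ell+\sigma_+(r_2+\Phi_p)\le\ell'$. Together with (S2), \eqref{e:r2} and \eqref{e:a}, this gives
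\begin{equation}\label{e:key}
\sigma_+(\Phi_p)\le(\ell'-\ell)+(N_0-n)<\binom{\ell+1}2\qquad\text{for all }p\in M.
\end{equation}
Since $\sigma_+(L\theta_p)\le\sigma_+(\Phi_p)$, Lemma \ref{lem:gauss} shows that $k\le\ell-1$.
\smallskip

\noindent\emph{Step 2. Construction of $\Lambda$ and $g$.} Let $\omega$ and $\alpha$ be the pullbacks to $M$ of $i\partial\bar\partial\log q$ and $i\partial r$. Both are real forms, and $\omega$ is closed. The kernel of $\alpha$ is the complex tangent bundle $T^cM$, on which $d\alpha$ is symplectic and $\omega$ has rank $2k$. Thus $\omega^{k+1}$ vanishes on $T^cM$, and locally $\omega^{k+1}=\alpha\wedge\beta$ for a form $\beta$ of degree $2k+1$. Differentiating, we find that $d\alpha\wedge\beta$ vanishes on $T^cM$. On a symplectic vector space of dimension $2n$, exterior multiplication by the symplectic form is injective in degrees at most $n-1$. Since
$$
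2k+1\le2\ell-1\le n-1,
$$
the form $\beta$ vanishes on $T^cM$. Hence $\omega^{k+1}=0$ on $M$.

It follows that $\omega$ has constant rank $2k$ on $TM$. Its kernel $\cK$ is a real-analytic subbundle of rank $2(n-k)+1$, and it is integrable because $\omega$ is closed. The intersection $\cK\cap T^cM$ has rank at least $2(n-k)$ and lies in the kernel of $\omega|_{T^cM}$. The latter is the complex subbundle $\ker\theta$, of real rank $2(n-k)$. So $\cK\cap T^cM=\ker\theta$ and $\cK\not\subset T^cM$.

Let $\Sigma$ be a small piece of a leaf of $\cK$. It is a real-analytic CR submanifold of CR dimension $n-k$ and real dimension $2(n-k)+1$. It is therefore a real hypersurface in its intrinsic complexification $\Lambda$, a complex submanifold of codimension $k$ in $\bC^{n+1}$. (For this, and for the holomorphic extension of real-analytic CR functions, see \cite{BER99}.) Since $\cK\not\subset T^cM$, the manifold $\Lambda$ is transversal to $M$. After shrinking $\Lambda$, the restriction $r|_\Lambda$ is a defining function for $\Sigma$.

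The pullback of $\partial\log q$ to $\Sigma$ is closed, because $\omega$ vanishes on $\Sigma$. Write it as $d\gamma$. Then $\gamma$ is a real-analytic CR function, so it extends holomorphically to $\Lambda$ after a further shrinking. Adding a constant to $\gamma$, we have $\log q=\gamma+\bar\gamma$ on $\Sigma$. With $g:=e^\gamma$, this says
\begin{equation}\label{e:onSigma}
q=|g|^2\quad\text{on }\Sigma.
\end{equation}
It remains to extend \eqref{e:onSigma} from $\Sigma$ to $\Lambda$.
\smallskip

\noindent\emph{Step 3. An orthogonality relation.} For $p\in\Sigma$, let $\Lambda_p:=\Lambda\cap\cS_p$. This is a germ of a complex manifold with $T_p\Lambda_p=\ker\theta_p$. We claim that
\begin{equation}\label{e:add}
\sigma_+(\Phi_p)\ge\sigma_+(L\theta_p)+\sigma_+(\Phi_p|_{\Lambda_p}).
\end{equation}

Put $\varphi:=\log q$. If $u\in T^{1,0}\Sigma$, then $u\in\bC\otimes\cK$, so the contraction of $\partial\bar\partial\varphi$ with $u$ vanishes on $TM$. A $(0,1)$-form that vanishes on a real hyperplane is zero, so this contraction vanishes on all of $\bC^{n+1}$. Choose coordinates $z_1,\ldots,z_{n+1}$ near $p$ such that $\Lambda=\{z_j=0,\ j>n+1-k\}$ and $r_{z_1}\ne0$. We have just shown that the functions
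$$
r_{z_1}\varphi_{z_j\bar z_i}-r_{z_j}\varphi_{z_1\bar z_i},\qquad 2\le j\le n+1-k,\quad 1\le i\le n+1,
$$
vanish on $\Sigma$. Their restrictions to $\Lambda$ are thus multiples of $r$, and their polarizations vanish at $(z,\bar p)$ for $z\in\Lambda_p$. The vector fields $r_{z_1}(z,\bar p)\partial_{z_j}-r_{z_j}(z,\bar p)\partial_{z_1}$ span the tangent bundle of $\Lambda_p$. Hence each function $\varphi_{\bar z_i}(\cdot,\bar p)$ is constant on $\Lambda_p$. By \eqref{e:qp},
$$
\frac{\partial q_p}{\partial\bar w_i}(z,\bar p)=\varphi_{\bar z_i}(z,\bar p)-\varphi_{\bar z_i}(p,\bar p)=0,\qquad z\in\Lambda_p.
$$
We also have $q_p(z,\bar p)=r(z,\bar p)=0$ for such $z$. So, for $z\in\Lambda_p$, the function $w\mapsto\Phi_p(z,\bar w)$ on $\cS_p$ vanishes to order at least three at $p$.

This means that the functionals on $\Lambda_p$ are $\Phi_p$-orthogonal to all functionals of order at most two on $\cS_p$. On the latter, $\Phi_p$ and $L\theta_p$ define the same form. The sum of two mutually orthogonal positive definite subspaces is direct and positive definite, and \eqref{e:add} follows.
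\smallskip

\noindent\emph{Step 4. Conclusion.} Suppose that $q\not\equiv|g|^2$ on $\Lambda$, which we take to be connected. By \eqref{e:onSigma}, we can write locally on $\Lambda$
$$
q=|g|^2(1+r^sh),
$$
where $s\ge1$ and $h$ is real-analytic, real-valued and not identically zero on $\Sigma$. Choose $p\in\Sigma$ with $h(p)\ne0$. For $z\in\Lambda_p$, polarization gives $q(z,\bar p)=g(z)\overline{g(p)}$. Hence $q_p=r^sh$ and $\Phi_p=r^{s+1}h$ on $\Lambda_p$.

Put $t:=\ell-k\ge1$. As $\ker\theta_p$ has codimension $k$ in $T^{1,0}_pM$, the restriction $L_0$ of $L$ to it has at least $t$ positive eigenvalues and at least $n-\ell-k\ge t$ negative ones. The part of lowest degree of $\Phi_p|_{\Lambda_p}$ is $h(p)L_0^{s+1}$. Whatever the sign of $h(p)$, Lemma \ref{lem:power}(i) and (S4) give
$$
\sigma_+(\Phi_p|_{\Lambda_p})\ge t^2\ge\binom{t+1}2.
$$
By \eqref{e:add} and Lemma \ref{lem:gauss}, we obtain $\sigma_+(\Phi_p)\ge\binom{\ell+1}2$. This contradicts \eqref{e:key}. Therefore $q=|g|^2$ on $\Lambda$, and $\Lambda$ has codimension $k\le\ell-1$.
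\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
We saw in Section \ref{s:lemmas} that $H$ is rational. Write $\langle H,H\rangle_{\ell'}=rq$ as in Lemma \ref{lem:domain}(iii). We assume that $q$ has positive degree, and derive a contradiction from each of \eqref{e:a} and \eqref{e:b}.
\smallskip

\noindent\emph{Suppose that \eqref{e:a} holds.} By Lemma \ref{lem:domain}(ii), Proposition \ref{prop:main} applies in the chart $Z_0=1$. Let $\Lambda$ and $g$ be as in that proposition, with $\Lambda$ connected, and fix $p\in\Lambda$. Polarization gives $q(z,\bar w)=g(z)\overline{g(w)}$ for $z,w\in\Lambda$. Thus $q(p,\bar p)>0$, and
\begin{equation}\label{e:rank1}
q(Z,\bar W)\,q(p,\bar p)=q(Z,\bar p)\,q(p,\bar W)
\end{equation}
for $[Z],[W]\in\Lambda$. Both sides are homogeneous polynomials in $Z$ and in $\bar W$. Treating one variable at a time, we see that \eqref{e:rank1} holds for all $[Z],[W]$ in the Zariski closure $V$ of $\Lambda$ in $\bCP^{n+1}$.

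The variety $V$ has codimension at most $\ell-1$, so its intersection with the $\ell$-plane $X$ has positive dimension. As $q(\cdot,\bar p)$ has positive degree, it vanishes at some $[Z]\in V\cap X$. Taking $W=Z$ in \eqref{e:rank1} gives $q(Z,\bar Z)=0$. This is impossible, since $X\subset\Omega$.
\smallskip

\noindent\emph{Suppose that \eqref{e:b} holds.} Let $y_0$ be as in Lemma \ref{lem:domain}(i). On the subspace $\{x=0\}$ we have $r=\rho$, and near $y_0$ the Levi form of $\rho$ is negative definite of rank $n-\ell\ge\ell$. If $q|_{x=0}$ vanished on $\{\rho=0\}$ near $y_0$, then Lemma \ref{lem:power}(ii), with $a=1$ and $b=n-\ell+1$, would give $\ell'+1>\binom{\ell+2}2$, contrary to \eqref{e:b}. After moving $y_0$ slightly, we may therefore assume that $q(p_0,\bar p_0)>0$, where $p_0:=(1,0,y_0)$.

Consider the $\ell$-plane $X_0:=\{Z''=Z_0y_0\}$. Since $\|Q(y_0)\|=1$,
$$
r(Z,\bar W)=\sum_{i=1}^\ell Z_i^m\bar W_i^m,\qquad [Z],[W]\in X_0.
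$$
In particular, $X_0\setminus\{p_0\}\subset\Omega$. Let $v_0:=H(p_0)$, and for $1\le i\le\ell$ let $v_i$ be the coefficient of the monomial $x_i^m$ in $H(1,x,y_0)$. Put $W=(1,x,y_0)$ in the identity $\langle H(Z),H(W)\rangle_{\ell'}=r(Z,\bar W)q(Z,\bar W)$ and compare coefficients in $\bar x$. For $[Z]\in X_0$ and $1\le i\le\ell$, this yields
\begin{equation}\label{e:vi}
\langle H(Z),v_0\rangle_{\ell'}=0,\qquad \langle H(Z),v_i\rangle_{\ell'}=Z_i^m\,q(Z,\bar p_0).
\end{equation}
Comparing coefficients once more, we see that $v_0$ is orthogonal to $v_0,\ldots,v_\ell$, and that $\langle v_j,v_i\rangle_{\ell'}=\delta_{ij}\,q(p_0,\bar p_0)$ for $i,j\ge1$. Also $v_0\ne0$, because $\langle H,H\rangle_{\ell'}=rq$ has nonzero differential at $p_0$. So $v_0,\ldots,v_\ell$ span a positive semidefinite subspace $E$ of dimension $\ell+1$.

Let $Y$ be an irreducible component of $X_0\cap\{q(\cdot,\bar p_0)=0\}$. It has dimension $\ell-1$ and misses $p_0$, so it lies in $\Omega$. By Lemma \ref{lem:compact}, the span of $H(Y)$ contains a positive definite subspace $E'$ of dimension $\lfloor(\ell+1)^2/4\rfloor$. By \eqref{e:vi}, $E'$ is orthogonal to $E$. Hence $E\cap E'=0$ and $E\oplus E'$ is positive semidefinite. It follows that
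$$
\ell+1+\lfloor(\ell+1)^2/4\rfloor\le\ell'+1,
$$
which contradicts \eqref{e:b}.
\smallskip

Thus $q$ is a positive constant and $\deg H=m$. To obtain \eqref{e:normal}, rescale $H$ so that $q=1$ and put $H^0:=(A,P)$. Then
\begin{equation}\label{e:isom}
\langle H(Z),H(W)\rangle_{\ell'}=\langle H^0(Z),H^0(W)\rangle_\ell .
\end{equation}
If the $P_k$ are linearly independent, so are all the components of $H^0$, because $P$ vanishes on $X$. Choose points $W^j$ such that the vectors $H^0(W^j)$ form a basis of $\bC^{N_0+2}$. By \eqref{e:isom}, the linear map $J$ with $JH^0(W^j)=H(W^j)$ is an isometric embedding. The same identity shows that the values of $H-JH^0$ are orthogonal to $\im J$ and to one another. They therefore span an isotropic subspace of $(\im J)^\perp$. By Witt's extension theorem, an isometry of $\bC^{N+2}$ turns $J$ into $(u,v)\mapsto(u,0,0,v,0,0)$ and carries this subspace onto the set of vectors $(0,c,0,0,c,0)$. This is \eqref{e:normal}.
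\end{proof}

Corollary \ref{cor:balls} is the case $m=1$, $N_0=n$, $P=Z''$ of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem $\ref{thm:general}$]
As recalled in Section \ref{s:lemmas}, the $H_j$ are rational. By \eqref{e:sign}, the Hermitian polynomials $R_j:=\langle H_j,H_j\rangle_{\ell_j}$ are positive on $D$ and vanish on $\partial D$. Since $D$ is not dense, the cone over $\partial D$ disconnects $\bC^{n+2}$, so it lies in no real-algebraic set of codimension two or more. Hence $R_1$ and $R_2$ have a nonconstant real common factor $r$. A factor of a bihomogeneous polynomial is bihomogeneous, so $R_j=rq_j$ with $r$ and $q_j$ Hermitian. As $D$ is connected, we may choose the sign of $r$ so that $r$ and the $q_j$ are positive on $D$. If $q_j$ had positive degree, Lemma \ref{lem:compact} would give
$$
\ell_j+1\ge\lfloor(\ell+2)^2/4\rfloor=\ell+1+\lfloor\ell^2/4\rfloor,
$$
contrary to the hypothesis. So $q_1$ and $q_2$ are positive constants, and the theorem follows.
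\end{proof}

\begin{thebibliography}{HLTX20}

\bibitem[BEH11]{BEH11}
M.~S. Baouendi, P. Ebenfelt, and X. Huang.
\newblock Holomorphic mappings between hyperquadrics with small signature difference.
\newblock {\em Amer. J. Math.}, 133:1633--1661, 2011.

\bibitem[BER99]{BER99}
M.~S. Baouendi, P. Ebenfelt, and L.~P. Rothschild.
\newblock {\em Real submanifolds in complex space and their mappings}.
\newblock Princeton University Press, 1999.

\bibitem[BH05]{BH05}
M.~S. Baouendi and X. Huang.
\newblock Super-rigidity for holomorphic mappings between hyperquadrics with positive signature.
\newblock {\em J. Differential Geom.}, 69:379--398, 2005.

\bibitem[DL11]{DL11}
J.~P. D'Angelo and J. Lebl.
\newblock Hermitian symmetric polynomials and CR complexity.
\newblock {\em J. Geom. Anal.}, 21:599--619, 2011.

\bibitem[E13]{E13}
P. Ebenfelt.
\newblock Proper holomorphic mappings into $\ell$-concave quadric domains in projective space.
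\newblock arXiv:1311.1833, 2013.

\bibitem[EHZ05]{EHZ05}
P. Ebenfelt, X. Huang, and D. Zaitsev.
\newblock The equivalence problem and rigidity for hypersurfaces embedded into hyperquadrics.
\newblock {\em Amer. J. Math.}, 127:169--191, 2005.

\bibitem[ES15]{ES15}
P. Ebenfelt and R. Shroff.
\newblock Partial rigidity of CR embeddings of real hypersurfaces into hyperquadrics with small signature difference.
\newblock {\em Comm. Anal. Geom.}, 23, 2015; arXiv:1011.1034.

\bibitem[GN18]{GN18}
Y. Gao and S.-C. Ng.
\newblock On rational proper mappings among generalized complex balls.
\newblock {\em Asian J. Math.}, 22, 2018.

\bibitem[GN21a]{GNa}
Y. Gao and S.-C. Ng.
\newblock Local orthogonal maps and rigidity of holomorphic mappings between real hyperquadrics.
\newblock arXiv:2110.04046, 2021.

\bibitem[GN21b]{GNb}
Y. Gao and S.-C. Ng.
\newblock A hyperplane restriction theorem for holomorphic mappings and its application for the gap conjecture.
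\newblock arXiv:2110.07673, 2021.

\bibitem[GLV14]{GLV14}
D. Grundmeier, J. Lebl, and L. Vivas.
\newblock Bounding the rank of Hermitian forms and rigidity for CR mappings of hyperquadrics.
\newblock {\em Math. Ann.}, 358, 2014; arXiv:1110.4082.

\bibitem[HM68]{HM68}
H. Hironaka and H. Matsumura.
\newblock Formal functions and formal embeddings.
\newblock {\em J. Math. Soc. Japan}, 20:52--82, 1968.

\bibitem[Hu99]{Hu99}
X. Huang.
\newblock On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions.
\newblock {\em J. Differential Geom.}, 51:13--33, 1999.

\bibitem[Hu03]{Hu03}
X. Huang.
\newblock On a semi-rigidity property for holomorphic maps.
\newblock {\em Asian J. Math.}, 7:463--492, 2003.

\bibitem[HLTX20]{HLTX20}
X. Huang, J. Lu, X. Tang, and M. Xiao.
\newblock Boundary characterization of holomorphic isometric embeddings between indefinite hyperbolic spaces.
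\newblock {\em Adv. Math.}, 374, 2020.

\bibitem[LS21]{LS21}
B. Lamel and D.~N. Son.
\newblock The CR Ahlfors derivative and a new invariant for spherically equivalent CR maps.
\newblock {\em Ann. Inst. Fourier}, 71, 2021.

\bibitem[Ng13]{Ng13}
S.-C. Ng.
\newblock Proper holomorphic mappings on flag domains of SU$(p,q)$-type on projective spaces.
\newblock {\em Michigan Math. J.}, 62:769--777, 2013.

\bibitem[RS24]{RS}
M. Reiter and D.~N. Son.
\newblock On CR maps between hyperquadrics and Winkelmann hypersurfaces.
\newblock arXiv:2404.16543, 2024.

\bibitem[Seo15]{Seo15}
A. Seo.
\newblock New examples of proper holomorphic maps among symmetric domains.
\newblock arXiv:1501.03904, 2015.

\end{thebibliography}

\end{document}
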